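\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Approximately Counting and Sampling Cuts\\ with Fixed Size in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The numbers of cuts of each size in a graph form the density of states of the
Ising model. They are routinely estimated by heuristics, and the known
approximation schemes for the partition function do not determine them.
We give a fully polynomial randomized approximation scheme (FPRAS) and a
polynomial-time sampler for cuts with exactly $k$ edges in any bounded-degree
graph with $m$ edges, whenever $\delta m\le k\le m/2$ for a fixed $\delta>0$.
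On even tori of any fixed dimension the algorithms work for every $k$,
including the critical energy. The proof extends the \emph{balanced bias}
method of Bhakta, Cousins, Fahrbach, and Randall to Markov chains that can
change the rank by a large amount in one step.

For $\Delta$-regular graphs we also find the exact cut density
$\kappa_c(\Delta)>1/2$ beyond which no FPRAS exists unless
$\mathbf{NP}=\mathbf{RP}$; for example, $\kappa_c(3)=27/44$. To do so, we prove
that $K_{\Delta+1}$ minimizes the expected cut density of the antiferromagnetic
Ising model in every degree and at every temperature.
\end{abstract}

\section{Introduction}

A generating function is often easier to approximate than one of its
coefficients. The usual way to reach a coefficient is to weight each object of
rank $i$ by $\lambda^i$, draw from the resulting distribution, and discard the
objects whose rank is wrong. This is efficient only if some bias $\lambda$
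gives the target rank inverse-polynomial probability. For matchings, Jerrum and
Sinclair~\cite{JS89} obtained such a bias from log-concavity. Bhakta, Cousins,
Fahrbach, and Randall~\cite{BCFR} found a substitute for log-concavity. Choose a
\emph{balanced bias}, which puts substantial mass on both sides of the target.
A rapidly mixing chain must then cross between the two sides often. If it moves
one rank at a time, every crossing visits the target.

We apply this idea to cuts. Let $G=(V,E)$ be a simple graph with $n$ vertices
and $m$ edges. The \emph{rank} $r(\sigma)$ of $\sigma\in\Omega=\{\pm1\}^V$ is
the number of edges whose endpoints have different spins. Let $\Omega_k$ be the
set of configurations of rank $k$, let $a_k=|\Omega_k|$, and let
\[
  Z(\lambda)=\sum_{k=0}^m a_k\lambda^k .
\]
This is the partition function of the Ising model, which is ferromagnetic for
$\lambda<1$ and antiferromagnetic for $\lambda>1$. The rank is the energy,
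$(a_k)$ is the \emph{density of states}, and the uniform distribution on
$\Omega_k$ is the \emph{microcanonical ensemble}.

An FPRAS for $Z(\lambda)$ with $\lambda\le1$ has been known since
1993~\cite{JS93}, and there are efficient samplers at every such
temperature~\cite{RW,GJ,FGZ}. These results say little about a coefficient that
is negligible at every bias, and such coefficients can be intractable. For
instance, the ferromagnetic model becomes hard on bounded-degree graphs when its
\emph{magnetization} is fixed~\cite{CDKP}. Davies and Perkins~\cite{DP} raised
the general problem of finding computational thresholds for the coefficients of
partition functions. We solve it for the energy.

\subsection{Counting Configurations with Fixed Energy}

Earlier work follows three approaches. The first is exact computation, which
succeeds on planar graphs and the two-dimensional torus through Pfaffian
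formulas (see, e.g.,~\cite{Beale}). No such formula is known in three
dimensions. The second is flat-histogram simulation, including the
multicanonical method~\cite{BN} and the Wang--Landau algorithm~\cite{WL}. These
are the standard tools in practice, but we know of no polynomial bound on their
running time for the three-dimensional Ising model.

The third approach is rejection sampling with a proved acceptance probability.
Harris and Kolmogorov~\cite{HK} estimate every coefficient that is
non-negligible at some bias, which leaves the question of which coefficients
these are. Davies and Perkins~\cite{DP} found the threshold for independent sets
of a given size. They too bound the acceptance probability through rapid mixing,
in a regime where single-site dynamics is fast. Jain, Perkins, Sah, and
Sawhney~\cite{JPSS} use local central limit theorems derived from zero-freeness,
and Carlson, Davies, Kolla, and Perkins~\cite{CDKP} treat fixed magnetization.
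These analyses do not extend to the ferromagnetic energy at all temperatures.
Single-site dynamics can be exponentially slow at low temperature, and the zeros
of $Z$ approach the real axis at a critical point.

Thresholds of this kind depend on an extremal problem. Davies, Jenssen, Perkins,
and Roberts~\cite{DJPR} proved that $K_4$ maximizes the internal energy of the
antiferromagnetic Potts model among cubic graphs, and they conjectured an
extension to higher degree. Davies~\cite{Davies} treated degree four with at
least five spins. Lee and Seo~\cite{LS} recently proved that cliques minimize
the normalized partition function of every antiferromagnetic model. The
threshold depends on its logarithmic derivative, for which we know of no earlier
sharp bound for the Ising model in degree four or more.

\subsection{Results}

Call a family of pairs $(G,k)$ \emph{tractable} if it has an FPRAS for $a_k$
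and, when $a_k>0$, a sampler that is within total variation distance
$\varepsilon$ of uniform on $\Omega_k$ and runs in time
$\mathrm{poly}(n,\log\varepsilon^{-1})$.

We prove that, for fixed $\Delta$ and $\delta>0$, graphs of maximum degree
$\Delta$ with $\delta m\le k\le m/2$ are tractable
(Theorem~\ref{thm:density}). This covers every positive energy density of the
ferromagnet, so fixing the energy, unlike fixing the magnetization, creates no
hard phase there. On the torus $(\Z/L\Z)^d$ with $d$ fixed and $L$ even, every
$k$ is tractable (Theorem~\ref{thm:torus}). To our knowledge, this is the first
provably polynomial-time approximation of the whole density of states of the
three-dimensional Ising model.

For $\Delta$-regular graphs with $\Delta\ge3$, tractability continues past
$m/2$. Let $\lambda_c=\Delta/(\Delta-2)$ and
\begin{equation}\label{eq:kc}
  \kappa_c(\Delta)=
  \frac{\sum_{i=0}^{\Delta+1}\binom{\Delta+1}{i}\,i(\Delta+1-i)\,\lambda_c^{\,i(\Delta+1-i)}}
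       {\binom{\Delta+1}{2}\sum_{i=0}^{\Delta+1}\binom{\Delta+1}{i}\lambda_c^{\,i(\Delta+1-i)}},
\end{equation}
so that $\kappa_c(3)=27/44$ and $\kappa_c(4)=416/721$. Every density $k/m$ in
$(0,\kappa_c)$ is tractable, and no rational density in $(\kappa_c,1)$ has an
FPRAS unless $\mathbf{NP}=\mathbf{RP}$ (Theorem~\ref{thm:threshold}). The value
of $\kappa_c$ comes from extending the clique bound of~\cite{DJPR}, for two
spins, to every degree (Theorem~\ref{thm:clique}).

The exponents in our running times depend on the fixed parameters and are large.
We leave open the single density $\kappa_c$, and the range $k=o(m)$ on general
bounded-degree graphs.

\subsection{Techniques}

The argument of~\cite{BCFR} needs a fast chain with unit steps. At low
temperature we use the Swendsen--Wang chain~\cite{SW}, which is fast but
recolors whole clusters. We show that balance still forces inverse-polynomial
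mass into a window just below the target, whose width is the typical jump in
rank. Li and Sokal~\cite{LiS} used the smallness of these jumps to prove that
the chain slows down at criticality. We need a sharper bound when $\lambda$ is
small, and we get it by opening edges in two rounds.

Next we move the mass from the window to the exact rank. After conditioning,
well-separated vertices contribute a binomial term to the rank, a device
familiar from local limit theorems~\cite{DT,JPSS}. The window is at most
$O(\sqrt{\log n})$ standard deviations of this term wide, so the move costs only
a polynomial factor. We need no information about the limiting law of the
energy.

For the extremal theorem, we exchange the spins at the two ends of an edge. This
gives an inequality for every increasing function, and we choose the function by
solving the Poisson equation of a birth-and-death chain. The hardness proof
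adapts the padding reduction of~\cite{DP}.

\section{Bounding Rejection When the Rank Can Jump}\label{sec:bias}

In this section $\Omega$ is any finite set with a rank function
$r:\Omega\to\{0,\dots,m\}$. Write
$\pi_\lambda(\sigma)=\lambda^{r(\sigma)}/Z(\lambda)$ and
$\mu(\lambda)=\E_{\pi_\lambda}[r]$. The function $\mu$ is continuous and
nondecreasing. The mixing time $\tau$ of a chain is the number of steps it needs
to come within total variation distance $1/4$ of stationarity from the worst
start. We use the standard bound that relates it to conductance.

\begin{theorem}[{\cite[Theorem 7.4]{LP}}]\label{thm:cond}
If an ergodic chain has transition matrix $P$, stationary distribution $\pi$,
and mixing time $\tau$, then every $S\subseteq\Omega$ satisfies
\[
  \sum_{\sigma\in S,\ \sigma'\notin S}\pi(\sigma)P(\sigma,\sigma')
  \ \ge\ \frac{\min(\pi(S),1-\pi(S))}{4\tau}.
\]
\end{theorem}

The next statement is the balanced bias theorem of~\cite{BCFR} with jumps
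allowed.

\begin{theorem}\label{thm:window}
Suppose $\mu(\lambda)=j+1/2$ for an integer $0\le j<m$. Consider a chain with
stationary distribution $\pi_\lambda$ and mixing time $\tau$. If one step from
stationarity changes the rank by more than $J$ with probability at most $\eta$,
then
\[
  \pi_\lambda(j-J<r\le j)\ \ge\ \frac{1}{8m\tau}-\eta .
\]
\end{theorem}

\begin{proof}
We have $(j+1)\,\pi_\lambda(r>j)\le\mu(\lambda)\le j+m\,\pi_\lambda(r>j)$.
Hence both $\{r\le j\}$ and $\{r>j\}$ have probability at least $1/(2m)$. By
Theorem~\ref{thm:cond}, a stationary step goes from the first set to the second
with probability at least $1/(8m\tau)$. Such a step either starts at a rank
above $j-J$ or changes the rank by more than $J$.
\end{proof}

An algorithm does not need to know the balanced bias. As in~\cite{BCFR}, it is
enough to try a geometric sequence of biases.

\begin{lemma}\label{lem:algo}
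Fix $\Lambda\ge1$ and $C>0$. Suppose that $|\Omega|$ is known, that
$m\le\mathrm{poly}(n)$, and that $\pi_\lambda$ can be sampled to within
$\varepsilon$ in time $\mathrm{poly}(n,\log\varepsilon^{-1})$ for
$\lambda\in[1/(2n),\Lambda]$. If $\pi_\lambda(\Omega_k)\ge n^{-C}$ for some
$\lambda\in[1/n,\Lambda]$, then rank $k$ is tractable.
\end{lemma}

\begin{proof}
Consider the $O(m\log n)$ values $\lambda_t=(1+1/m)^t$, $t\in\Z$, that lie in
$[1/(2n),\Lambda]$. If $\lambda_t\le\lambda<\lambda_{t+1}$, then
$\lambda_t^k\ge\lambda^k/e$ and $Z(\lambda_t)\le Z(\lambda)$. So some $t$ has
$\pi_{\lambda_t}(\Omega_k)\ge n^{-C}/e$. We may treat our samples as exact,
since polynomially many of them can be coupled to exact samples with any desired
failure probability.

To sample, draw once from each $\pi_{\lambda_t}$, repeat for
$O(n^C\log\varepsilon^{-1})$ rounds, and return the first draw of rank $k$. It
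is uniform on $\Omega_k$, and it exists with probability at least
$1-\varepsilon/2$.

To count, use empirical frequencies to find a $t$ with
$\pi_{\lambda_t}(\Omega_k)=\Omega(n^{-C})$ and to estimate this probability. We
know $Z(\lambda_0)=|\Omega|$. Each ratio $Z(\lambda_{i+1})/Z(\lambda_i)$ is the
mean under $\pi_{\lambda_i}$ of $(1+1/m)^r\in[1,e]$. By Chernoff bounds,
polynomially many samples therefore estimate every factor of
$a_k=\pi_{\lambda_t}(\Omega_k)Z(\lambda_t)\lambda_t^{-k}$ to the required
relative error.
\end{proof}

\section{Sampling Cuts}\label{sec:cuts}

We return to cuts. Fix $\Delta\ge3$ and $1\le\Lambda<\lambda_c\le3$, and let $G$
have maximum degree at most $\Delta$. An isolated vertex only doubles each
$a_k$, so we assume that there are none and that $n/2\le m\le\Delta n/2$.
Modulo $2$, the rank is the sum of the degrees of the vertices with spin $-1$.
Thus $a_k=0$ unless $k$ is even or $G$ has a vertex of odd degree, in which case
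we call $k$ \emph{admissible}. Note that $\mu(0^+)=0$ and $\mu(1)=m/2$.

Throughout, $n$ is sufficiently large, since bounded instances can be solved by
enumeration. The positive constants $c$ and $C$ depend only on fixed parameters
and may change from line to line.

\subsection{The Biased Markov Chains}

For $\lambda\ge1-1/\Delta$ we use Glauber dynamics, which resamples the spin of
one random vertex and changes the rank by at most $\Delta$. For smaller
$\lambda$ we use the following chain.

\medskip
\noindent\underline{\textbf{Swendsen--Wang Chain}}

\smallskip
\noindent From a configuration $\sigma$:
\begin{itemize}
  \item Open each uncut edge independently with probability $1-\lambda$.
  \item Give each connected component of the open graph an independent uniform
  spin.
\end{itemize}

Both chains are reversible with respect to $\pi_\lambda$. We rely on two
published bounds.

\begin{theorem}[\cite{GJ,Ullrich}]
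For every graph and every $\lambda\in(0,1)$, the Swendsen--Wang chain has
relaxation time $O(n^4m^2)$, with an absolute implied constant.
\end{theorem}

\begin{theorem}[\cite{CLV}]
On graphs of maximum degree at most $\Delta$, Glauber dynamics has mixing time
$O(n\log n)$, uniformly for $\lambda$ in any closed subinterval of
$(1/\lambda_c,\lambda_c)$.
\end{theorem}

For $\lambda\in[1/(2n),\Lambda]$ we have
$\ln(1/\min_\sigma\pi_\lambda(\sigma))=O(n\log n)$. Hence there is a constant
$C_0$ such that our chain has $\tau\le n^{C_0}$ throughout this range.

\subsection{Sampling at Positive Energy Density}

Set
\[
  W=n\lambda^\Delta,\qquad \ell=\ln n,\qquad B=2\Delta^3 .
\]
At low temperature, $W$ is roughly the number of vertices in a $\Delta$-regular
graph that disagree with all of their neighbors. We say that $\lambda$ is
\emph{$A$-tame} if
\[
  Z(4\lambda)\le e^{AW}Z(\lambda).
\]
Since $Z(4\lambda)/Z(\lambda)\le4^m\le e^{\Delta n}$,
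\begin{equation}\label{eq:const}
  \text{every $\lambda\ge\lambda^\ast$ is $A$-tame for $A=\Delta(\lambda^\ast)^{-\Delta}$.}
\end{equation}
By Jensen's inequality $4^{\mu(\lambda)}\le Z(4\lambda)/Z(\lambda)$, so an
$A$-tame bias has $\mu(\lambda)\le AW$. If also $\mu(\lambda)=k-B+1/2$ for an
integer $k\ge B$, then $\mu(\lambda)\ge1/2$, and therefore
\begin{equation}\label{eq:basic}
  \lambda\ge 1/n\qquad\text{and}\qquad k\le 2B\mu(\lambda)\le 2ABW .
\end{equation}

The first of the next two lemmas bounds the jumps, and the second closes the
resulting window. We prove them in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:jump}
For all $A,a>0$ there is a constant $b$ with the following property. If
$\lambda\le\Lambda$ is $A$-tame, then one stationary step of our chain changes
the rank by more than $J=b\sqrt{(W+\ell)\ell}$ with probability at most
$n^{-a}$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
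For all $A,a,b>0$ there is a constant $C$ with the following property. Let
$k\ge B$ be admissible, let $\lambda\le\Lambda$ be $A$-tame with
$\mu(\lambda)=k-B+1/2$, and let $J=b\sqrt{(W+\ell)\ell}$. If
$\pi_\lambda(k-B-J<r\le k-B)\ge n^{-a}$, then
$\pi_\lambda(\Omega_k)\ge n^{-C}$.
\end{lemma}

\begin{proposition}\label{prop:tame}
Fix $A$. The pairs $(G,k)$ for which $B\le k\le\mu(\Lambda)$ and the solution of
$\mu(\lambda)=k-B+1/2$ is $A$-tame are tractable.
\end{proposition}

\begin{proof}
If $k$ is not admissible, return $0$. Otherwise the solution $\lambda$ lies in
$[1/n,\Lambda]$ by monotonicity and~\eqref{eq:basic}. Apply
Lemma~\ref{lem:jump} with $a=C_0+2$, and then Theorem~\ref{thm:window} with
$j=k-B$. The window has probability at least $1/(8mn^{C_0})-n^{-a}\ge n^{-a}$.
Lemmas~\ref{lem:smooth} and~\ref{lem:algo} finish the proof.
\end{proof}

\begin{theorem}\label{thm:density}
Fix $\Delta\ge3$, $\delta>0$, and $\Lambda\in[1,\lambda_c)$. Graphs of maximum
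degree at most $\Delta$ with $\delta m\le k\le\mu(\Lambda)$ are tractable. In
particular, this holds for $\delta m\le k\le m/2$.
\end{theorem}

\begin{proof}
For large $n$ we have $k\ge2B$, so the solution of $\mu(\lambda)=k-B+1/2$ has
$\mu(\lambda)\ge\delta m/2$. If $\lambda<1$, then Jensen's inequality gives
\[
  \lambda^{-\mu(\lambda)}\le\E_{\pi_\lambda}[\lambda^{-r}]=2^n/Z(\lambda)\le2^{2m}.
\]
Thus $\lambda\ge2^{-4/\delta}$, and we can apply~\eqref{eq:const} and
Proposition~\ref{prop:tame}.
\end{proof}

The degree bound cannot be dropped. Add to any graph $G$ a disjoint clique on
$4t$ vertices, where $t>m$. The cut sizes of the clique next to $3t^2$ differ
from it by more than $m$. So for $0\le k\le m$, the new graph has exactly
$2\binom{4t}{t}a_k$ configurations of rank $3t^2+k$. It is therefore NP-hard to
tell whether such a coefficient is zero, although the density tends to $3/8$ as
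$t$ grows.

\subsection{Sampling at Every Energy on the Torus}

On a lattice, a contour estimate shows that every bias is tame.

\begin{theorem}\label{thm:torus}
Fix $d\ge2$. The tori $(\Z/L\Z)^d$ with $0\le k\le m/2$ are tractable. For even
$L$, all $0\le k\le m$ are tractable.
\end{theorem}

\begin{proof}
Here $\Delta=2d$ and $\Lambda=1$, and we may assume $L\ge2d$. Say that two edges
are \emph{linked} if they lie on a common unit square. An edge is linked to
fewer than $6d$ others, so it belongs to at most $(6ed)^s$ sets of size $s$ that
are connected under linking. A cut meets every unit square in an even number of
edges, and hence so does each of its linked components $\gamma$.

We claim that $|\gamma|\ge2d$. Suppose first that $\gamma$ has no edge in some
direction. Then the parity condition makes $\gamma$ invariant under translation
in that direction, so $|\gamma|\ge L$. Suppose next that some axis-parallel
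cycle meets $\gamma$ an odd number of times. Neighboring parallel cycles differ
by a sum of unit squares, so all $L^{d-1}$ parallel cycles meet $\gamma$. In the
remaining case $\gamma$ has at least two edges in each of the $d$ directions.

The cut determines $\sigma$ up to a global flip. For $x\le1/(12ed)$ it follows
that
\[
  \frac{Z(x)}2\le\prod_\gamma\bigl(1+x^{|\gamma|}\bigr)
  \le\exp\Bigl(m\sum_{s\ge2d}(6edx)^s\Bigr)\le\exp\bigl(2dn(6edx)^{2d}\bigr).
\]
Take $x=4\lambda$ and use $Z(\lambda)\ge2$. Together with~\eqref{eq:const}, this
shows that every $\lambda\le1$ is $A$-tame for some $A=A(d)$.
Proposition~\ref{prop:tame} now handles $B\le k\le m/2$. For $k<B$, we list all
sets of $k$ edges and test which of them are cuts. When $L$ is even, flipping
one side of the bipartition maps $\Omega_k$ bijectively to $\Omega_{m-k}$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:jump} and Lemma~\ref{lem:smooth}}\label{sec:proofs}

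\begin{proof}[Proof of Lemma~\ref{lem:jump}]
The claim is immediate for Glauber dynamics, so let $\lambda<1-1/\Delta$. We may
assume $a\ge1$. Put $\theta=\min(1,2\lambda)$ and
$q=1-\lambda/\theta\ge1/\Delta$. Starting from $\sigma\sim\pi_\lambda$, open
each uncut edge with probability $1-\theta$, and call the resulting set
$\omega_1$. Then open each remaining uncut edge with probability $q$, and call
this set $\omega_2$. An uncut edge stays closed with probability $\lambda$, so
recoloring the components of $\omega_1\cup\omega_2$ gives a Swendsen--Wang step
$\sigma'$.

As in the Edwards--Sokal coupling~\cite{ES}, the probability of
$(\sigma,\omega_1,\omega_2)$ is
\[
  Z(\lambda)^{-1}(1-\theta)^{|\omega_1|}(\theta q)^{|\omega_2|}
  \lambda^{m-|\omega_1|-|\omega_2|}
\]
if $\sigma$ is constant on those components, and zero otherwise. Given
$(\omega_1,\omega_2)$, the configuration $\sigma$ is thus uniform among the
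compatible ones. So $(\sigma',\omega_1,\omega_2)$ has the same law as
$(\sigma,\omega_1,\omega_2)$.

Let $F$ be the set of edges that join different components of $\omega_1$. Put
$N=|F|$ and $X=|F\cap\omega_2|$. Every cut edge lies in $F$, so given
$(\sigma,\omega_1)$ we have $X\sim\mathrm{Bin}(N-r(\sigma),q)$. By Hoeffding's
inequality,
\[
  \bigl|r(\sigma)-(N-X/q)\bigr|\le\Delta\sqrt{aN\ell}
\]
except with probability $2n^{-2a}$. The quantity $N-X/q$ depends only on
$(\omega_1,\omega_2)$, so the same bound holds for $\sigma'$. Hence
$|r(\sigma)-r(\sigma')|\le2\Delta\sqrt{aN\ell}$ except with probability
$4n^{-2a}$.

It remains to bound $N$. If $\lambda\ge1/2$, then $N\le m\le CW$. Otherwise
$\theta=2\lambda$. Let $f(\omega_1)=(1-\theta)^{|\omega_1|}\theta^{m-|\omega_1|}$.
A compatible pair $(\sigma,\omega_1)$ has probability
$f(\omega_1)2^{-r(\sigma)}/Z(\lambda)\le f(\omega_1)/Z(\lambda)$. The average of
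$r$ over the configurations compatible with $\omega_1$ is $N/2$, so their
average of $2^r$ is at least $2^{N/2}$. Summing over compatible pairs,
\[
  Z(\lambda)\,\E\bigl[2^{N/2}\bigr]
  \le\sum_{(\sigma,\omega_1)}f(\omega_1)2^{N/2}
  \le\sum_{(\sigma,\omega_1)}f(\omega_1)2^{r(\sigma)}
  =\sum_\sigma(2\theta)^{r(\sigma)}=Z(4\lambda).
\]
By tameness and Markov's inequality, $N\le C(W+\ell)$ except with probability
$n^{-2a}$. The total failure probability is at most $5n^{-2a}\le n^{-a}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Write $\pi=\pi_\lambda$. Choose a degree $g$ shared by at least $n/\Delta$
vertices. If $G$ has a vertex of odd degree, fix one and call it $o$. Greedily
choose at least $cn$ vertices of degree $g$ whose closed neighborhoods are
pairwise disjoint and avoid $o$. Let $Q$ consist of $g$ of them, and let $I$
consist of the rest. Let $U$ be the union of the closed neighborhoods of the
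vertices of $Q$, together with $o$ if it exists. Then $\Delta|U|\le B$.

\smallskip\noindent\emph{Step 1: a binomial term.}
Let $R=R(\sigma)$ be the set of vertices of $I$ whose neighbors all have the
same spin. It depends only on the spins outside $I$. Let $Y$ count the vertices
of $R$ whose spin is opposite to that of their neighbors. Partition $\Omega$
into \emph{classes} by fixing $R$ and all spins outside $R$. Within a class,
\[
  r=r_0+gY,\qquad Y\sim\mathrm{Bin}(|R|,\rho),\qquad
  \rho=\frac{\lambda^g}{1+\lambda^g},
\]
where $r_0\ge0$ is constant. Put $\nu=|R|\rho$. Since $\lambda\le3$, we have
$c\lambda^\Delta\le\rho\le1-c$.

Let $S$ be the set of configurations in the window $k-B-J<r\le k-B$ that satisfy
\begin{equation}\label{eq:typical}
  |R|\ge cn\qquad\text{and}\qquad Y\le\nu+C\sqrt{(\nu+\ell)\ell}.
\end{equation}
We claim that $\pi(S)\ge n^{-a}/2$ for suitable $c$ and $C$. The second
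condition fails with probability at most $n^{-a}/4$ by Bernstein's inequality.
For the first, each vertex of $I\setminus R$ is incident to a cut edge. So if
$k\le|I|/2$, then $|R|\ge|I|/2$ throughout the window. If $k>|I|/2$,
then~\eqref{eq:basic} gives $\lambda\ge c$. In that case the closed neighborhood
of each vertex of $I$ is monochromatic with probability at least $c$, whatever
the other spins are. Then $|R|$ dominates $\mathrm{Bin}(|I|,c)$, and the first
condition fails with exponentially small probability.

\smallskip\noindent\emph{Step 2: correcting the residue.}
We map $\sigma\in S$ to a configuration $\hat\sigma$ with
$r(\hat\sigma)\equiv k\pmod g$, changing spins only in $U$. For each $u\in Q$,
give one neighbor spin $-1$, and give $u$ and its other neighbors spin $+1$. If
the rank and $k$ now have different parities, then $o$ exists by admissibility,
and we flip it. Call the resulting rank $r'$, so that $r'-k$ is even. Flipping
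any vertex of $Q$ now adds $g-2$ to the rank. Flip $t$ of them, where
$0\le t<g$ and $t\equiv(r'-k)/2\pmod g$.

The map changes the rank by at most $B$, so $k-2B-J<r(\hat\sigma)\le k$. It
preserves $R$ and $Y$, because $U$ contains no vertex of $I$ and no neighbor of
one. It is at most $2^{|U|}$-to-one, and
$\pi(\hat\sigma)\ge n^{-B}\pi(\sigma)$ by~\eqref{eq:basic}. Its image $\hat S$
therefore satisfies~\eqref{eq:typical} and has $\pi(\hat S)\ge n^{-C}$.

\smallskip\noindent\emph{Step 3: shifting the binomial.}
Consider a class that contains an element of $\hat S$ with $Y=y$. In this class,
$r=k$ exactly when $Y=y^\ast$, where $y^\ast=(k-r_0)/g$ is an integer and
$y\le y^\ast\le k$. We show that the binomial probabilities satisfy
\begin{equation}\label{eq:ratio}
  \Pr[Y=y^\ast]\ge n^{-C}\Pr[Y=y].
\end{equation}
The ratio $\Pr[Y=i+1]/\Pr[Y=i]$ equals $(|R|-i)\rho/((i+1)(1-\rho))$, which is
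at least $1$ when $i+1\le\nu$. So we may assume $x=y^\ast-\nu>0$. Put
$s=y^\ast-y$.

By~\eqref{eq:typical} we have $\nu\ge cW$. Thus $s\le J+2B$ and $x=s+(y-\nu)$
are both at most $C\sqrt{(\nu+\ell)\ell}$. By~\eqref{eq:basic}, both are also at
most $k\le C\nu$. Using the first bound when $\nu\ge\ell$ and the second when
$\nu<\ell$, we obtain
\[
  s,\ x\le C\sqrt{\nu\ell}.
\]
Since $|R|-\nu\ge cn$, it follows that $x\le(|R|-\nu)/2$, and in particular
$y^\ast<|R|$. Each of the $s$ consecutive ratios between $y$ and $y^\ast$ is at
least
\[
  \frac{(|R|-y^\ast)\rho}{y^\ast(1-\rho)}
  =\frac1{1+x/\nu}\Bigl(1-\frac{x}{|R|-\nu}\Bigr)\ge e^{-Cx/\nu}.
\]
Their product is at least $e^{-Csx/\nu}\ge n^{-C}$, which
proves~\eqref{eq:ratio}. Summing over the classes and over the at most $n+1$
values of $y$ gives $\pi(\hat S)\le(n+1)n^C\pi(\Omega_k)$.
\end{proof}

\section{Locating the Threshold in Regular Graphs}

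Write $\kappa_G(\lambda)=\mu(\lambda)/m$ for the expected cut density of $G$. It
is continuous and strictly increasing in $\lambda$, and~\eqref{eq:kc} says that
$\kappa_c=\kappa_{K_{\Delta+1}}(\lambda_c)$. Theorem~\ref{thm:density} covers
densities up to $\kappa_G(\Lambda)$, so we need to know how small this can be.

\subsection{Minimizing the Expected Cut}

\begin{theorem}\label{thm:clique}
For every $\Delta$-regular graph $G$ and every $\lambda>1$,
\[
  \kappa_G(\lambda)\ge\kappa_{K_{\Delta+1}}(\lambda),
\]
with equality if and only if every component of $G$ is $K_{\Delta+1}$.
\end{theorem}

Let $h_v$ be the sum of the spins of the neighbors of $v$. It takes values in
$H=\{-\Delta,-\Delta+2,\dots,\Delta\}$. Given all other spins, $\sigma_v=+1$
with probability $p(h_v)$, where $p(h)=1/(1+\lambda^h)$. Define
\[
  t(h)=1-2p(h),\qquad \varphi(h)=h\,t(h),\qquad
  \alpha(h)=p(h)(\Delta-h),\qquad \beta(h)=(1-p(h))(\Delta+h).
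\]
Since $r=\frac14\sum_v(\Delta-\sigma_vh_v)$, we have
\begin{equation}\label{eq:energy}
  \kappa_G(\lambda)=\frac12+\frac1{2\Delta n}\sum_v\E[\varphi(h_v)].
\end{equation}

Below, $w$ is a function on $\{-\Delta+1,-\Delta+3,\dots,\Delta-1\}$. We extend
it arbitrarily to $\pm(\Delta+1)$. These two values are always multiplied by
zero, as $\alpha(\Delta)=\beta(-\Delta)=0$.

\begin{lemma}\label{lem:swap}
If $w$ is strictly increasing, then
\[
  \sum_v\E\bigl[\beta(h_v)w(h_v-1)-\alpha(h_v)w(h_v+1)\bigr]\ge0,
\]
with equality if and only if every component of $G$ is $K_{\Delta+1}$.
\end{lemma}

\begin{proof}
Let $M_v=\sigma_v+h_v$. Averaging over $\sigma_v$ shows that the term for $v$
equals $\E[(h_v-\Delta\sigma_v)w(M_v)]$. Since
$h_v-\Delta\sigma_v=\sum_{u\sim v}(\sigma_u-\sigma_v)$, the whole sum equals
\[
  \sum_{uv\in E}\E\bigl[(\sigma_u-\sigma_v)(w(M_v)-w(M_u))\bigr].
\]
Fix an edge $uv$ and all spins other than $\sigma_u$ and $\sigma_v$. Let $x$ be
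the sum of the spins of the neighbors of $u$ other than $v$, and let $y$ be the
corresponding sum for $v$. Only the two states with $\sigma_u=-\sigma_v$
contribute, and both have $M_u=x$ and $M_v=y$. The states $(+,-)$ and $(-,+)$
have weights proportional to $\lambda^{(y-x)/2}$ and $\lambda^{(x-y)/2}$. Their
total contribution is a positive multiple of
\[
  \bigl(w(y)-w(x)\bigr)\bigl(\lambda^{(y-x)/2}-\lambda^{(x-y)/2}\bigr),
\]
which is positive unless $x=y$. Equality therefore holds exactly when adjacent
vertices always have the same closed neighborhood.
\end{proof}

\begin{lemma}\label{lem:poisson}
There are a constant $\bar\varphi$ and a strictly increasing $w$, depending only
on $\Delta$ and $\lambda$, such that
\begin{equation}\label{eq:poisson}
  \beta(h)w(h-1)-\alpha(h)w(h+1)=\varphi(h)-\bar\varphi\qquad\text{for all }h\in H.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the probability distribution on $H$ with
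$q(h)\alpha(h)=q(h+2)\beta(h+2)$ for $h<\Delta$. Put
$\bar\varphi=\sum_hq(h)\varphi(h)>0$, and define $w$ by
\[
  q(h)\alpha(h)w(h+1)=\sum_{h'>h}q(h')\bigl(\varphi(h')-\bar\varphi\bigr)
  \qquad(h<\Delta).
\]
Subtracting consecutive sums gives~\eqref{eq:poisson}, including at
$h=\pm\Delta$. Because $\alpha(-h)=\beta(h)$, the distribution $q$ is even. The
function $\varphi$ is also even, so $w$ is odd.

For $h>0$ we have $\beta(h)-\alpha(h)=h+\Delta t(h)>0$. The function
\[
  z(h)=\frac{\varphi(h)-\bar\varphi}{\beta(h)-\alpha(h)}
      =\frac1{1/t(h)+\Delta/h}-\frac{\bar\varphi}{h+\Delta t(h)}
\]
is strictly increasing for $h>0$, since $t$ is positive and increasing there. We
can rewrite~\eqref{eq:poisson} as
\[
  w(h-1)=\frac{\alpha(h)}{\beta(h)}\,w(h+1)+\Bigl(1-\frac{\alpha(h)}{\beta(h)}\Bigr)z(h).
\]
In particular, $w(\Delta-1)=z(\Delta)$. Suppose that $0<h<\Delta$ and
$w(h+1)\ge z(h+2)$. Then $w(h+1)>z(h)$, so the convex combination above
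satisfies $z(h)\le w(h-1)<w(h+1)$. By downward induction, $w(h-1)<w(h+1)$ for
all $0<h<\Delta$, and by oddness for all $-\Delta<h<0$. Finally, if $0\in H$,
then~\eqref{eq:poisson} gives $w(1)-w(-1)=2\bar\varphi/\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The two lemmas give $\frac1n\sum_v\E[\varphi(h_v)]\ge\bar\varphi$, with equality
exactly for disjoint unions of copies of $K_{\Delta+1}$. Now
apply~\eqref{eq:energy}.
\end{proof}

\subsection{Proving Hardness Beyond the Threshold}

We reduce from the antiferromagnetic partition function.

\begin{theorem}[\cite{SS,GSV}]\label{thm:ss}
Fix $\Delta\ge3$ and $\lambda>\lambda_c$. Unless $\mathbf{NP}=\mathbf{RP}$,
there is no FPRAS for $Z(\lambda)$ on $\Delta$-regular graphs.
\end{theorem}

\begin{theorem}\label{thm:threshold}
Fix $\Delta\ge3$.
\begin{enumerate}
  \item[(a)] For $0<\delta\le\kappa<\kappa_c$, the $\Delta$-regular graphs with
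  $\delta m\le k\le\kappa m$ are tractable.
  \item[(b)] For rational $\kappa\in(\kappa_c,1)$, there is no FPRAS for $a_k$
  with $k=2\lfloor\kappa m/2\rfloor$ on $\Delta$-regular graphs, unless
  $\mathbf{NP}=\mathbf{RP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K=K_{\Delta+1}$ and $K'=K_{\Delta,\Delta}$. For (a), choose
$\Lambda\in(1,\lambda_c)$ with $\kappa_K(\Lambda)\ge\kappa$. Then
$\mu(\Lambda)\ge\kappa m$ by Theorem~\ref{thm:clique}, and
Theorem~\ref{thm:density} applies.

For (b), we first find a rational $\lambda>\lambda_c$ with
$\kappa_K(\lambda)<\kappa<\kappa_{K'}(\lambda)$. Since $K'$ is bipartite,
$\kappa_{K'}$ increases to $1$, so $\kappa_{K'}(\lambda')=\kappa$ for some
$\lambda'>1$. We have $\kappa_K(\lambda')<\kappa$ by Theorem~\ref{thm:clique},
and $\kappa_K(\lambda_c)<\kappa$ by assumption. Any rational $\lambda$ slightly
above $\max(\lambda',\lambda_c)$ will do. Let $\xi\in(0,1)$ be the rational
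number with $\xi\kappa_K(\lambda)+(1-\xi)\kappa_{K'}(\lambda)=\kappa$.

Given a $\Delta$-regular graph $G$ with $m$ edges, where $m$ is large, let $G'$
be the disjoint union of $G$ with
\[
  s=\Bigl\lfloor\frac{\xi m^2}{|E(K)|}\Bigr\rfloor\text{ copies of }K
  \qquad\text{and}\qquad
  s'=\Bigl\lfloor\frac{(1-\xi)m^2}{|E(K')|}\Bigr\rfloor\text{ copies of }K'.
\]
Put $k=2\lfloor\kappa|E(G')|/2\rfloor$. Under $\pi_\lambda$ on $G'$, the rank is
a sum $T+T'$ of independent variables, where $T'$ comes from the copies of $K'$.
Its mean is $k+O(m)$, and $T$ has variance $O(m^2)$. By Chebyshev's inequality,
$|k-T-\E T'|\le Cm$ with probability at least $1/2$.

The cut sizes of $K'$ include $0$, $\Delta$, and $2\Delta-2$. Their span is
therefore $1$ when $\Delta$ is odd. When $\Delta$ is even the span is $2$, and
$k-T$ is even. Since $s'=\Theta(m^2)$, Gnedenko's local limit theorem for
identically distributed lattice variables~\cite[Chapter VII]{Petrov} shows that
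$T'$ takes each value in its lattice within $Cm$ of its mean with probability at
least $c/m$. Consequently
\[
  \frac cm\ \le\ \Pr[T+T'=k]
  =\frac{a_k(G')\lambda^k}{Z_G(\lambda)Z_K(\lambda)^sZ_{K'}(\lambda)^{s'}}\ \le\ 1 .
\]
An FPRAS for $a_k(G')$ would thus estimate $Z_G(\lambda)$ to within a factor
$Cm$. Apply this estimate to $j$ disjoint copies of $G$ and take a $j$th root.
The error becomes $(Cjm)^{1/j}$, which is at most $1+\varepsilon$ for some
$j=\mathrm{poly}(m,\varepsilon^{-1})$. This is an FPRAS for $Z_G(\lambda)$, so
$\mathbf{NP}=\mathbf{RP}$ by Theorem~\ref{thm:ss}.
\end{proof}

\end{document}
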